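# The Sharp Moser–Trudinger Constant for Gradients of Solutions to Poisson Equations in Metric Measure Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Jiang proved that, on a locally Ahlfors $Q$-regular space with a Poincaré inequality and a heat semigroup curvature bound, $\Delta u\in L^Q$ implies that $\exp(\beta|Du|^{Q/(Q-1)})$ is locally integrable, uniformly for normalized data, for some $\beta>0$. Under the same hypotheses we find the best constant $\beta$. It is an explicit function of the smallest volume density of a conical blow-up that contains a line. For every $Q\ge3$ we show that the inequality can fail at the best constant. We also show that the hypotheses force $Q$ to be an integer and every tangent space to be an $\mathrm{RCD}(0,Q)$ cone.

## 1. Introduction

Let $u$ be the Newtonian potential of a compactly supported function $g\in L^n(\mathbb R^n)$. Its derivative in a unit direction $e$ is given by the kernel $e\cdot(x-y)/(n\omega_n|x-y|^n)$. Since the distribution function of this kernel is explicit, the method of Adams [1], in the form given by Fontana and Morpurgo [15], yields the best constant in the exponential integrability of $|\nabla u|^{n/(n-1)}$. The method extends to metric measure spaces if the exact asymptotics of the kernel are assumed; see [26]. On a singular space these asymptotics are not known, and they may change from one scale to the next. Our aim is to find the best constant from a lower curvature bound instead.

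We work in the setting of Jiang [23]. Let $(X,d)$ be complete and pathwise connected, and let $Q>1$. Suppose that for all balls $B=B(x,r)$ with $r<R_0$ and all Lipschitz functions $u$,
$$C_Q^{-1}r^Q\le\mu(B)\le C_Qr^Q,\tag{1.1}$$
$$\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le C_Pr\Big(\frac1{\mu(B)}\int_B(\operatorname{Lip}u)^2\,d\mu\Big)^{1/2}.\tag{1.2}$$
Fix a Cheeger derivative $D$ [8], with an inner product for which $|Du|$ is comparable to $\operatorname{Lip}u$. Let $\Delta$, $T_t$ and $p_t(x,y)$ be the generator, semigroup and heat kernel of the form $\mathscr E(u,v)=\int Du\cdot Dv\,d\mu$. The curvature condition is that, for a nondecreasing function $c_\kappa\ge0$,
$$T_t(\phi^2)-(T_t\phi)^2\le\big(2t+c_\kappa(T)t^2\big)\,T_t(|D\phi|^2),\qquad 0<t<T,\quad \phi\in H^{1,2}(X).\tag{1.3}$$

Put $q=Q/(Q-1)$. The main theorem of [23] gives $c,C>0$ such that, if $\Delta u=g$ in $8B$ and $B$ has radius $R<R_0/256$, then
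$$\frac1{\mu(B)}\int_B\exp\bigg\{\bigg(\frac{c\,|Du|}{(1+\sqrt{c_\kappa(R^2)}R)\big(R^{-Q/2-1}\|u\|_{L^2(8B)}+\|g\|_{L^Q(8B)}\big)}\bigg)^q\bigg\}\,d\mu\le C.\tag{1.4}$$
Later work treated doubling measures and bounded $|Du|$ pointwise by a Riesz potential of $g$; see Jiang [24] and Coulhon, Jiang, Koskela and Sikora [11, Section 3]. Those bounds contain an unspecified factor and discard the angular dependence of the kernel, so they do not determine $c$. To our knowledge, the best constant was not known even for Alexandrov spaces.

To describe it, let $d_{\mathscr E}$ be the intrinsic distance of $\mathscr E$. It is comparable to $d$ at small scales, and equals $d$ on Riemannian manifolds and RCD spaces. Write $X_s=(X,s^{-1}d_{\mathscr E},s^{-Q}\mu)$ and $\omega_Q=\pi^{Q/2}/\Gamma(1+Q/2)$.

* A *blow-up* of $X$ is a pointed measured Gromov–Hausdorff limit of $(X_{s_j},x_j)$ with $s_j\to0$. The points $x_j$ may move. If they do not, the limit is a *tangent space*.
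* A *cone of density $\theta$* is a pointed $\mathrm{RCD}(0,Q)$ space $(Y,d,\nu,o)$ with $\nu(B(o,r))=\theta\omega_Qr^Q$ for all $r>0$.
* A *wedge* is a cone that contains a line.

Define
$$\theta_*=\inf\{\theta:\ \text{some blow-up of $X$ is a wedge of density }\theta\}$$
and
$$\beta(\theta)=\frac{Q\,(Q\omega_Q\theta)^{1/(Q-1)}}{m_Q},\qquad m_Q=\frac{\Gamma(\frac Q2)\,\Gamma(\frac{q+1}2)}{\sqrt\pi\,\Gamma(\frac{Q+q}2)}.$$
For integer $Q$, the number $m_Q$ is the mean of $|z_1|^q$ over the unit sphere of $\mathbb R^Q$.

**Theorem 1.1.** *Assume (1.1)–(1.3). Then $0<\theta_*<\infty$, and the following hold.*

*(i) Let $0<\beta<\beta(\theta_*)$ and $R_1<R_0/2$. There is $C$ such that, whenever $B$ has radius $R\le R_1$, and $u\in H^{1,2}(2B)$ and $g\in L^Q(2B)$ satisfy $\Delta u=g$ in $2B$,*
$$\frac1{\mu(B)}\int_B\exp\Big\{\beta\Big(\frac{|Du|}{C(u,g)}\Big)^q\Big\}\,d\mu\le C,\tag{1.5}$$
*where $C(u,g)=R^{-Q/2-1}\|u\|_{L^2(2B)}+\|g\|_{L^Q(2B)}$.*

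*(ii) Let $\beta>\beta(\theta_*)$. There are balls $B_j$ with radii $R_j\to0$ and solutions of $\Delta u_j=g_j$ on all of $X$ such that*
$$R_j^{-Q/2-1}\|u_j\|_{L^2(X)}+\|g_j\|_{L^Q(X)}\le1,\qquad\frac1{\mu(B_j)}\int_{B_j}e^{\beta|Du_j|^q}\,d\mu\to\infty.$$

Thus, for bounded radii, the supremum of the admissible constants $c$ in (1.4) is $\beta(\theta_*)^{1/q}$. Unbounded radii are discussed in Remark 5.1. If $d=d_{\mathscr E}$, then $\theta_*\omega_Q\ge C_Q^{-1}$, so every $\beta<Q(Q/C_Q)^{1/(Q-1)}/m_Q$ is admissible, whatever $C_P$ and $c_\kappa$ are.

In the following examples the blow-ups can be listed by inspection.

* For a closed manifold with measure $e^{-V}d\mathrm{vol}$ and smooth $V$, one has $\theta_*=\min e^{-V}$.
* For a convex polyhedron in $\mathbb R^3$ with smallest dihedral angle $\alpha$, one has $\theta_*=\alpha/2\pi$. The best constant is $15\sqrt{\alpha/2}$, and the solid angles at the vertices play no role.
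* For the planar sectors of opening $\alpha\le\pi$ considered in [23], one has $\theta_*=1/2$. The best constant is $4\pi$ for every $\alpha$. By contrast, the constant in the first order Moser inequality depends on the angle [7].

The strict inequality in Theorem 1.1(i) cannot be removed, even at the price of a lower order correction.

**Theorem 1.2.** *Let $Q\ge3$ be an integer. Let $F\ge0$ be a continuous function with $\liminf_{s\to\infty}s^{-q}\log F(s)\ge\beta(1)$, for instance $F(s)=e^{\beta(1)s^q}$. Then there is a space satisfying (1.1)–(1.3), with $R_0=\infty$, $c_\kappa=0$ and $\theta_*=1$, on which*
$$\sup\frac1{\mu(B)}\int_BF\Big(\frac{|Du|}{C(u,g)}\Big)\,d\mu=\infty.$$
*The supremum is over the balls and solutions of Theorem 1.1(i), with $R_1=1$.*

We do not know whether (1.5) can fail at $\beta=\beta(\theta_*)$ when $Q=2$.

The main difficulty is that (1.3) contains no bound on the dimension. There is therefore no Bishop–Gromov inequality, and no evident reason for conical blow-ups to exist.

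**Theorem 1.3.** *Assume (1.1)–(1.3). Then $Q$ is an integer, the Cheeger cotangent bundle has dimension $Q$ almost everywhere, and every tangent space at every point is a cone.*

The cone property is known for noncollapsed Ricci limits [9] and for noncollapsed Bakry–Émery limits whose potentials have bounded gradient [31]. Honda and Zhang [22, Corollary 2.39] describe the tangent spaces of Ahlfors regular $\mathrm{RCD}(K,N)$ spaces with $N<\infty$. Brena and Gennaioli [5] show that a rectifiable $\mathrm{RCD}(K,\infty)$ space with measure $\mathcal H^n$ is $\mathrm{RCD}(K,n)$. Theorem 1.3 assumes neither a finite $N$, nor rectifiability, nor that $\mu$ is a Hausdorff measure.

The proofs run as follows. We first construct a bounded weight for which the trace of the Hessian can be integrated by parts. The idea, and identity (3.3), are due to Honda [21] and to Brena, Gigli, Honda and Zhu [6] for $N<\infty$. We replace their use of structure theory by an argument with the reverse Poincaré inequality. The weight enters Ni's entropy formula [27] only through a bounded correction. It follows that all but boundedly many scales are almost conical, as in the counting argument of Cheeger and Naber [10]. On a cone, the derivative of the heat kernel with respect to its pole vanishes at the vertex unless the cone is a wedge, and on a wedge it is explicit. Summing over scales and using Hedberg's splitting [20] gives Theorem 1.1(i).

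Section 2 collects the known results that we use. Section 3 contains the entropy estimate, and Section 4 the kernel estimates. The main results are proved in Section 5. The letters $C,c$ denote positive constants that may change from line to line. We omit the reference measure from integrals when it is clear.

## 2. Preliminaries

### 2.1. The intrinsic distance

Let $\phi\in D(\Delta)$ with $\Delta\phi\in H^{1,2}$, and let $0\le\eta\in D(\Delta)$ with $\eta,\Delta\eta\in L^\infty$. The integral of the left side of (1.3) against $\eta$ is $2\int_0^t\int T_{t-s}\eta\,|DT_s\phi|^2\,d\mu\,ds$. Comparing the coefficients of $t^2$ on the two sides as $t\to0$ gives
$$\int\Big(\tfrac12|D\phi|^2\Delta\eta-\eta\,D\phi\cdot D\Delta\phi\Big)\ge-K\int\eta|D\phi|^2,\qquad K=c_\kappa(1)/2.$$
This is the Bakry–Émery condition $\mathrm{BE}(-K,\infty)$.

By (1.1), (1.2) and the usual telescoping argument, a Sobolev function with $|Du|\le1$ has a uniformly locally Lipschitz representative. Hence $d_{\mathscr E}\le Cd$ at small distances, while $d\le Cd_{\mathscr E}$ always. So $d_{\mathscr E}$ is a complete length distance inducing the topology of $X$, and volumes grow at most exponentially. The theorem of Ambrosio, Gigli and Savaré [2, Theorems 1.1 and 4.17] now shows that $(X,d_{\mathscr E},\mu)$ is $\mathrm{RCD}(-K,\infty)$, with $\mathscr E$ as its canonical Dirichlet form.

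Call a space *admissible* if it is $\mathrm{RCD}(-K,\infty)$ with $0\le K\le1$ and
$$\Lambda^{-1}r^Q\le\mu(B(x,r))\le\Lambda r^Q\qquad(0<r<10),$$
where $\Lambda$ is fixed. Our statements are invariant under the rescaling $(d,\mu,u)\mapsto(d/s,\mu/s^Q,u/s)$. Until Section 5 we may therefore assume that $d=d_{\mathscr E}$ and that $X$ is admissible. Then $X_s$ is admissible for $s\le1$.

### 2.2. Heat kernels

Admissible spaces satisfy a uniform local Poincaré inequality [28]. For $0<t\le1$ and $d=d(x,y)$ we have
$$C^{-1}t^{-Q/2}e^{-Cd^2/t}\le p_t(x,y)\le C_\varepsilon t^{-Q/2}e^{-d^2/((4+\varepsilon)t)},\tag{2.1}$$
$$2t\,|DT_t\phi|^2\le e^{2Kt}\,T_t(\phi^2),\tag{2.2}$$
$$t^i|\partial_t^ip_t|+t^{i+1/2}|D_x\partial_t^ip_t|\le C_it^{-Q/2}e^{-cd^2/t}\qquad(i\ge0),\tag{2.3}$$
$$t\,|D_y\log p_t(x,y)|^2\le C(1+d^2/t).\tag{2.4}$$
Estimate (2.1) and the bounds on time derivatives are due to Sturm [29]. Inequality (2.2) follows from the reverse Poincaré inequality [2, Corollary 2.3], and at time $t/2$ it gives the gradient bounds in (2.3). Finally, (2.4) is Hamilton's inequality, proved for proper $\mathrm{RCD}(-K,\infty)$ spaces in [25, Theorem 1.2], applied to $p_{t/2}(x,\cdot)$.

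A *dipole at $x$* is a family of continuous functions $(k_t)_{0<t\le1}$ such that
$$k_{t+s}=T_sk_t,\qquad|k_t|\le C_0t^{-(Q+1)/2}e^{-cd(x,\cdot)^2/t},\qquad2t\int\frac{k_t^2}{p_t(x,\cdot)}\,d\mu\le e^{2Kt},\tag{2.5}$$
with $C_0$ and $c$ as in (2.3).

**Lemma 2.1.** *Let $e$ be a measurable vector field with $|e|\le1$. For almost every $x$, the family $k_t(y)=e(x)\cdot D_xp_t(x,y)$ has a version that is a dipole at $x$. Moreover, $e\cdot DT_t\phi(x)=\int k_t\phi$ almost everywhere, for $\phi\in L^2$.*

*Proof.* The map $y\mapsto p_t(\cdot,y)$ is continuous into $H^{1,2}$. Thus $D_xp_t$ can be chosen jointly measurable, and $D_x$ commutes with integration in $y$. For rational times and almost every $x$, the first two properties in (2.5) follow from the semigroup law and (2.3). The third follows by duality from (2.2), applied to a countable dense set of functions $\phi$. The first property then defines $k_t$ for all $t$, and the other two persist by continuity and Fatou's lemma. ∎

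### 2.3. Second order calculus

We use the calculus of Gigli [16]. A *test function* is a bounded Lipschitz $\phi\in D(\Delta)$ with $\Delta\phi\in H^{1,2}\cap L^\infty$. Test functions form an algebra that is dense in $H^{1,2}$ and contains $p_t(x,\cdot)$. It is closed under composition with smooth functions vanishing at $0$.

If $\chi$ is Lipschitz, then $|T_t\chi-\chi|\le C\sqrt t\,\|D\chi\|_\infty$. Composing $T_{cR^2}\chi$ with a smooth function therefore gives, at every scale $R\le1$, cut-off test functions $\zeta$ with $R|D\zeta|+R^2|\Delta\zeta|\le C$.

Let $n(x)$ be the dimension of the cotangent bundle and $\mathrm{Id}$ its metric tensor, so that $|\mathrm{Id}|^2=n$. By [13], an $n$-dimensional Cheeger chart pushes $\mu$ forward to an absolutely continuous measure on $\mathbb R^n$. Since $X$ has Hausdorff dimension $Q$,
$$n(x)\le Q\quad\text{almost everywhere.}\tag{2.6}$$

A test function $\phi$ has a Hessian $D^2\phi\in L^2$, and $D|D\phi|^2=2D^2\phi(D\phi,\cdot)$. For test functions $\eta\ge0$, the Bochner inequality [16, Theorem 3.3.8] reads
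$$\int\Big(\tfrac12|D\phi|^2\Delta\eta-\eta\,D\phi\cdot D\Delta\phi\Big)\ge\int\eta\,\big(|D^2\phi|^2-K|D\phi|^2\big).\tag{2.7}$$
Let $V=\eta D\phi$, where $\eta$ is Lipschitz with compact support, and put $\nabla V=D\eta\otimes D\phi+\eta D^2\phi$. For a test function $w$, the definition of the Hessian gives
$$\int\nabla V(Dw,Dw)=\int\Big(\tfrac12|Dw|^2\operatorname{div}V-(V\cdot Dw)\Delta w\Big).\tag{2.8}$$
When $\eta$ has compact support, these formulas apply to any $\phi$ that agrees with a test function on each ball, such as $\log p_t(x,\cdot)$.

We also need the commutator lemma of Ambrosio and Trevisan [4, Lemma 5.8]. If $\phi$ is a test function and $w\in L^2\cap L^4$, then
$$\operatorname{div}\big((T_sw)D\phi\big)-T_s\operatorname{div}(wD\phi)\to0\quad\text{in }L^{4/3}+L^2\text{ as }s\to0.\tag{2.9}$$

### 2.4. Convergence and cones

A sequence of pointed admissible spaces has a subsequence converging to an admissible space, and the heat flows converge [19]. We realize the convergence inside one proper metric space. By (2.3), the heat kernels then converge locally uniformly.

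We use the following consequence of [3, Corollary 5.5 and Theorem 5.7], localized with the cut-offs above.

**(S)** *Suppose that $w_j\to w$ and $w_j'\to w'$ locally uniformly, and that their gradients and Laplacians are uniformly bounded on bounded sets. Then $\Delta w_j\to\Delta w$ weakly, and $Dw_j\cdot Dw_j'\to Dw\cdot Dw'$ strongly, in $L^2_{\rm loc}$.*

A blow-up is $\mathrm{RCD}(0,\infty)$ and $Q$-regular at all scales. On it, (2.1)–(2.4) hold for all $t>0$ with $K=0$. By a dipole on a blow-up we mean a family satisfying (2.5) for all $t>0$ with $K=0$.

Let $(Y,d,\nu,o)$ be a cone of density $\theta$, and put $r=d(o,\cdot)$. By De Philippis and Gigli [12], $Y$ is a metric measure cone with vertex $o$, and $\Delta r^2=2Q$. Its dilations $\delta_\lambda$ multiply distances by $\lambda$ and measures by $\lambda^Q$, and $s\mapsto\delta_{e^s}$ is the flow of $Dr^2/2$. Consequently
$$p_t(o,\cdot)=\theta^{-1}(4\pi t)^{-Q/2}e^{-r^2/4t},\tag{2.10}$$
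since the right side solves the heat equation and tends to the Dirac mass at $o$.

If $Y$ is a wedge, the splitting theorem [17] gives $Y=\mathbb R\times Z$ as metric measure spaces. A *linear coordinate* is the $\mathbb R$-coordinate $\ell$ of such a splitting, normalized by $\ell(o)=0$.

## 3. Entropy and conical scales

The main tool of this section is the scale invariant functional
$$J_x(t)=t^2\int\Big|D^2\log p_t(x,\cdot)+\frac{\mathrm{Id}}{2t}\Big|^2p_t(x,\cdot)\,d\mu.$$

**Theorem 3.1.** *On an admissible space, $n=Q$ almost everywhere, and for every $x$,*
$$\int_0^1J_x(t)\,\frac{dt}t\le C(Q,\Lambda).$$

We first construct the weight. On a manifold with $\mu=e^{-V}\mathrm{vol}$, it is a multiple of $e^V$.

**Proposition 3.1.** *On an admissible space there is a function $\rho$, with $C^{-1}\le\rho\le C$, such that for every test function $\phi$ and every compactly supported Lipschitz $\eta$,*
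$$\int\big(\eta\operatorname{tr}D^2\phi+D\eta\cdot D\phi\big)\rho=0,\tag{3.1}$$
$$\int\eta\,\big(\operatorname{tr}D^2\phi-\Delta\phi\big)=-\int\log\rho\,\operatorname{div}(\eta D\phi).\tag{3.2}$$

*Proof.* Write $p=p_t(x,y)$, and set
$$a_t(x)=\int p^2\,d\mu(y)=p_{2t}(x,x),\qquad G_t(x)=\int D_xp\otimes D_xp\,d\mu(y).$$
By (2.1) and (2.3), $t^{Q/2}a_t$ is bounded above and below, and $t^{1+Q/2}G_t$ is bounded. Let $\rho$ be a weak* limit of $t^{Q/2}a_t$ along a sequence $t\to0$.

*Step 1: $4t^{1+Q/2}G_t\to\rho\,\mathrm{Id}$ weak\* along this sequence.* For a test function $\phi$ put
$$E(x,y)=D\phi(x)\cdot D_x\log p-\frac{\phi(y)-\phi(x)}{2t}.$$
Expand $E^2$. Use the last inequality of (2.5) for the first square, and $\iint(\phi(y)-\phi(x))^2p\le2t\int|D\phi|^2$ for the second. This gives
$$2t\iint E^2p\le(e^{2t}+1)\int|D\phi|^2-2\int D\phi\cdot DT_t\phi\longrightarrow0.$$
Let $W=\chi Dw$, with $w$ a test function and $\chi$ Lipschitz with compact support. We have $t^{Q/2}p\le C$ and $t\iint(W\cdot D_x\log p)^2p\le C_W$. By the Cauchy–Schwarz inequality, $t^{1+Q/2}\iint E\,p\,W\cdot D_xp\to0$. Integrating by parts in $x$, we obtain
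$$\begin{aligned}4t^{1+Q/2}\int G_t(D\phi,W)&=t^{Q/2}\iint(\phi(y)-\phi(x))\,W\cdot D_x(p^2)+o(1)\\&=\int t^{Q/2}a_t\,D\phi\cdot W-t^{Q/2}\iint(\phi(y)-\phi(x))\,p^2\operatorname{div}W(x)+o(1).\end{aligned}$$
The last double integral, with its factor $t^{Q/2}$, is $O(\sqrt t)$ because $\phi$ is Lipschitz. The tensors $D\phi\otimes W$ span a dense subspace of the $L^1$ tensors, so Step 1 follows.

*Step 2: proof of (3.1).* We have $\Delta a_t=\partial_ta_t+2\operatorname{tr}G_t$. Also $D_x\partial_tp=\Delta_yD_xp$, so the self-adjointness of $\Delta_y$ gives
$$D\partial_ta_t=4\int\partial_tp\;D_xp\,d\mu(y).$$
Apply (2.8) to $V=\eta D\phi$ and $w=p_t(\cdot,y)$, and integrate in $y$. The result is
$$4\int\langle\nabla V,G_t\rangle=\int\Delta a_t\operatorname{div}V.\tag{3.3}$$
The functions $t^{1+Q/2}\Delta a_t$ are uniformly bounded, and $t^{1+Q/2}a_t\to0$ uniformly. Pairing with compactly supported test functions shows that $t^{1+Q/2}\Delta a_t\to0$ weak*. By Step 1, $\int\rho\operatorname{tr}\nabla V=0$, which is (3.1).

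*Step 3: proof of (3.2).* Let $\zeta$ be a Lipschitz cut-off equal to $1$ near $\operatorname{supp}\eta$, and put $w=\zeta\rho$. By (3.1),
$$\operatorname{div}(wD\phi)=\rho\,\big(\zeta\operatorname{tr}D^2\phi+D\zeta\cdot D\phi\big)\in L^2.$$
By (2.9), $D\phi\cdot DT_sw\to\rho(\operatorname{tr}D^2\phi-\Delta\phi)$ in $L^1(\operatorname{supp}\eta)$. On this set, for small $s$, the functions $T_sw$ are bounded above and below and converge to $\rho$ in measure. Hence
$$D\phi\cdot D\log T_sw\to\operatorname{tr}D^2\phi-\Delta\phi\quad\text{in }L^1(\operatorname{supp}\eta).$$
Multiply by $\eta$, integrate by parts and let $s\to0$. ∎

*Proof of Theorem 3.1.* Write $p=p_t(x,\cdot)$, $h=\log p$ and $I(t)=\int|Dh|^2p$. By (2.4), $tI(t)\le C$. The entropy $-\int p\log p$ has derivative $I$, and by (2.1) it equals $\frac Q2\log t+O(1)$. Thus, for $0<\tau<1$ and $L=\log(1/\tau)$,
$$\int_\tau^1I\,dt=\frac Q2L+O(1).\tag{3.4}$$

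Following the regularization in [25], consider the test function $h_\varepsilon=\log(1+p/\varepsilon)$ and put $I_\varepsilon=\int(p+\varepsilon)|Dh_\varepsilon|^2$. Since $\partial_th_\varepsilon=\Delta h_\varepsilon+|Dh_\varepsilon|^2$, inequality (2.7) with $\eta=p$ gives
$$I_\varepsilon'=-\int|Dh_\varepsilon|^2\Delta p+2\int p\,Dh_\varepsilon\cdot D\Delta h_\varepsilon-2\varepsilon\int(\Delta h_\varepsilon)^2\le-2\int p\,|D^2h_\varepsilon|^2+2I_\varepsilon.$$
Multiply by $t$, integrate over $(\tau,1)$ and use $0\le I_\varepsilon\le I$. Fatou's lemma and (3.4) yield
$$\int_\tau^1t\int|D^2h|^2p\,d\mu\,dt\le\frac Q4L+C.\tag{3.5}$$

In particular, $D^2p=p\,(D^2h+Dh\otimes Dh)$ is integrable for almost every $t$. In (3.2) take $\phi=p$, and let $\eta\uparrow1$ through $1$-Lipschitz cut-offs. We get
$$\int p\operatorname{tr}D^2h=-I-\frac d{dt}\int p\log\rho.$$
Since $\log\rho$ is bounded, (3.4) gives
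$$\int_\tau^1\int p\operatorname{tr}D^2h\,d\mu\,dt=-\frac Q2L+O(1).\tag{3.6}$$

Now expand the square in $J_x$:
$$\frac{J_x(t)}t+\frac{T_t(Q-n)(x)}{4t}=t\int|D^2h|^2p+\int p\operatorname{tr}D^2h+\frac Q{4t}.$$
When we integrate over $(\tau,1)$ and use (3.5) and (3.6), the multiples of $L$ cancel. Both terms on the left are nonnegative by (2.6), so
$$\int_0^1J_x(t)\,\frac{dt}t+\int_0^1T_t(Q-n)(x)\,\frac{dt}{4t}\le C.$$
Finally, integrate in $x$ over a ball $B$. Since $\int_BT_t(Q-n)\to\int_B(Q-n)$ as $t\to0$, and $dt/t$ is not integrable, this limit is zero. ∎

**Proposition 3.2.** *Let $s_j\to0$ and $(X_{s_j},x_j)\to(Y,d,\nu,o)$. Suppose that for every $M>1$,*
$$\int_{s_j^2/M}^{Ms_j^2}J_{x_j}(t)\,\frac{dt}t\to0.$$
*Then $Y$ is a cone.*

*Proof. Step 1: the Hessian in the limit.* Let $h=\log p_t(o,\cdot)$, and let $h_j$ be the corresponding functions on $X_{s_j}$. Along a subsequence, for almost every $t$, the $L^2$ norm of $D^2h_j+\mathrm{Id}/2t$ tends to zero on bounded sets.

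On each space take $w=T_s\chi$ and $\eta=\Phi(T_s\chi')$. Here $\chi,\chi'$ are compactly supported Lipschitz functions on the ambient space, and $\Phi$ is smooth and vanishes near $0$. Formula (2.8) expresses $\int\eta\,D^2h_j(Dw,Dw)$ through products of gradients, with at most one Laplacian in each term. By (S) these terms converge, so on $Y$
$$\int\eta\,\big(D^2h+\mathrm{Id}/2t\big)(Dw,Dw)\,d\nu=0.$$
Such $\eta$ are uniformly dense in $C_c(Y)$, and such $w$ are dense in $H^{1,2}(Y)$. Hence $D^2h=-\mathrm{Id}/2t$ for almost every $t$, and by continuity for all $t$.

It follows that $h+t|Dh|^2$ has zero gradient, so it equals a constant $b(t)$. Put $\psi=4t(b-h)$, $\dot\psi=\partial_t\psi$ and $\alpha=-4tb'$. By (2.3), $\psi$ is smooth in $t$ with values in the Lipschitz functions on any ball. We have
$$|D\psi|^2=4\psi,\qquad D^2\psi=2\,\mathrm{Id},\qquad\Delta\psi=\alpha+\dot\psi,\qquad D\psi\cdot D\dot\psi=2\dot\psi.\tag{3.7}$$
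The third identity is the heat equation $\partial_th=\Delta h+|Dh|^2$. The fourth is the time derivative of the first.

*Step 2: $\dot\psi=0$.* Fix $t$. By (2.1), $\psi$ is proper and $\nu(\{\psi<R\})=O(R^{Q/2})$ as $R\to\infty$. For $\chi\in C_c^\infty(\mathbb R)$ put
$$N_i(\chi)=\int\dot\psi^{\,i}\,\chi(\psi/R)\,d\nu.$$
The divergence of $\dot\psi^{\,i}\chi(\psi/R)D\psi$ has integral zero. By (3.7), this says
$$N_{i+1}(\chi)=-N_i(\tilde\chi),\qquad\tilde\chi(s)=(2i+\alpha)\chi(s)+4s\chi'(s).$$
Applying this twice gives $N_2(\chi)=O(R^{Q/2})$.

On the other hand, $Y$ is admissible, so it has its own weight $\rho$. By Theorem 3.1, $\operatorname{tr}D^2\psi=2Q$. Take $\chi\ge0$ with $\chi=1$ on $[0,1]$, and put
$$P(R)=\int\dot\psi^2\chi(\psi/R)\,\rho\,d\nu.$$
Formula (3.1), with $\phi=\psi$ and $\eta=\dot\psi^2\chi(\psi/R)$, reads $4RP'(R)=(2Q+4)P(R)$. Thus $P(R)=P(1)R^{1+Q/2}$. But $P(R)\le CN_2(\chi)=O(R^{Q/2})$. Hence $P\equiv0$, and $\dot\psi=0$.

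*Step 3: volumes of balls.* Now $\psi$ and $\alpha=\Delta\psi$ do not depend on $t$, so
$$p_t(o,\cdot)=C't^{-\alpha/4}e^{-\psi/4t}.$$
Compare this with (2.1) at the point $o$. Letting $t\to\infty$ gives $\alpha=2Q$, and letting $t\to0$ gives $\psi(o)=0$. By (3.7), $\sqrt\psi$ is $1$-Lipschitz, so $\psi\le r^2$, where $r=d(o,\cdot)$. The upper bound in (2.1), as $t\to0$, gives $\psi\ge r^2$.

Thus (2.10) holds for some $\theta>0$. Since $\int p_t(o,\cdot)=1$ for all $t$, uniqueness of the Laplace transform gives $\nu(B(o,s))=\theta\omega_Qs^Q$ for all $s$.

*Step 4: the dimension bound.* Fix a compactly supported test function $\eta\ge0$. By (2.7) with $K=0$, the quadratic form
$$\mathcal R(\phi,\phi)=\int\Big(\tfrac12|D\phi|^2\Delta\eta-\eta\,D\phi\cdot D\Delta\phi-\eta|D^2\phi|^2\Big)$$
is nonnegative. It vanishes at $\psi$, because $\mathcal R(\psi,\psi)=\int(2\psi\Delta\eta-4Q\eta)=0$. Therefore, for every test function $\phi$,
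$$0=2\mathcal R(\psi,\phi)=\int\Big((D\psi\cdot D\phi)\Delta\eta+(D\psi\cdot D\eta)\Delta\phi+2Q\eta\Delta\phi-4\eta\operatorname{tr}D^2\phi\Big).$$
Polarize (2.8), with $V=D\psi$ near $\operatorname{supp}\eta$. The first two terms then integrate to
$$(2Q-4)\int D\phi\cdot D\eta=(4-2Q)\int\eta\Delta\phi.$$
Hence $\Delta\phi=\operatorname{tr}D^2\phi$, and so $|D^2\phi|^2\ge(\Delta\phi)^2/Q$. Now (2.7) gives $\mathrm{BE}(0,Q)$, and $Y$ is $\mathrm{RCD}(0,Q)$ by [14]. ∎

**Corollary 3.1.** *Every tangent space of an admissible space is a cone, and $0<\theta_*<\infty$.*

*Proof.* For a fixed base point, the hypothesis of Proposition 3.2 follows from the convergence of the integral in Theorem 3.1. Now take a tangent space $Y$ of $X$, and a tangent space $Y'$ of $Y$ at a point other than the vertex. Then $Y'$ is a cone. It contains a line, namely the limit of the ray through that point. By a diagonal argument it is a blow-up of $X$. So some blow-up is a wedge, and all densities lie between $(\Lambda\omega_Q)^{-1}$ and $\Lambda/\omega_Q$. ∎

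## 4. Kernel estimates

By Theorem 3.1, $Q$ is an integer, and so $Q\ge2$. Put
$$A(\theta)=m_Q(Q\omega_Q\theta)^{-1/(Q-1)}=Q/\beta(\theta).$$
For a dipole $k$ at $x$ and $0<R\le1$, let $v_R=\int_0^{R^2}k_t\,dt$. By (2.5),
$$|v_R(y)|\le Cd(x,y)^{1-Q}e^{-cd(x,y)^2/R^2}.\tag{4.1}$$

**Theorem 4.1.** *For every $A>A(\theta_*)$ there is $C$ such that, for every $x\in X$, every dipole at $x$ and all $0<r\le R\le1$,*
$$\int_{X\setminus B(x,r)}|v_R|^q\,d\mu\le A\log\frac Rr+C.$$

We begin with the model case. Let $Y=\mathbb R\times Z$ be a wedge of density $\theta$, with linear coordinate $\ell$. Write $p_t=p_t(o,\cdot)$ and $r=d(o,\cdot)$, and set
$$k_t^\ell=\frac\ell{2t}\,p_t=-D\ell\cdot Dp_t.$$
The product structure gives $T_sk^\ell_t=k^\ell_{t+s}$. By (2.10),
$$v^\ell:=\int_0^\infty k^\ell_t\,dt=\frac\ell{Q\omega_Q\theta\,r^Q}.$$
Again by (2.10), $\int_Ze^{-d(o,z)^2/4t}=\theta(4\pi t)^{(Q-1)/2}$ for all $t$. Hence the distribution of $(\ell,r)$ under $\nu$ is $\theta$ times that of $(z_1,|z|)$ under Lebesgue measure on $\mathbb R^Q$. It follows that
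$$\int_{\{a<r<b\}}|v^\ell|^q\,d\nu=A(\theta)\log(b/a).\tag{4.2}$$

**Lemma 4.1.** *Let the blow-up $Y$ be a cone, and let $k$ be a nonzero dipole at its vertex. Then $Y$ is a wedge, and $k=ak^\ell$ for a linear coordinate $\ell$ and some $a\in(0,1]$.*

*Proof.* The function $\xi_t=k_t/p_t$ solves $\partial_t\xi=\Delta\xi-\frac1{2t}Dr^2\cdot D\xi$. Hence $\sigma_s=\xi_{e^s}\circ\delta_{e^{s/2}}$ solves
$$\partial_s\sigma=\mathcal L\sigma\quad(s\in\mathbb R),\qquad\mathcal L=\Delta-\tfrac14Dr^2\cdot D.$$
The operator $\mathcal L$ is the Laplacian of $(Y,d,\gamma)$, where $\gamma=p_1\nu$. By (2.5),
$$\|\sigma_s\|_{L^2(\gamma)}^2\le\tfrac12e^{-s}\qquad\text{for all }s\in\mathbb R.\tag{4.3}$$
The Caccioppoli inequality with large cut-offs shows that $\sigma$ has finite energy on bounded time intervals. Therefore $\sigma_{s+\tau}=e^{\tau\mathcal L}\sigma_s$ for $\tau>0$.

Apply the spectral theorem to $-\mathcal L$. A nonzero component of $\sigma_0$ with spectrum in $[0,\frac12-\varepsilon]$ would contradict (4.3) as $s\to+\infty$. One with spectrum in $[\frac12+\varepsilon,\infty)$ would contradict it as $s\to-\infty$. Thus $-\mathcal L\sigma_0=\frac12\sigma_0$ and $\sigma_s=e^{-s/2}\sigma_0$.

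Along unit speed geodesics of a metric cone, $(r^2)''=2$. So $(Y,d,\gamma)$ is $\mathrm{RCD}(\frac12,\infty)$; see [30, Proposition 4.14]. We now use the rigidity theorem of Gigli, Ketterer, Kuwada and Ohta [18, Theorem 1.1]: if $\frac12$ is an eigenvalue of multiplicity $m$ on such a space, then the space splits off the Gaussian factor $(\mathbb R^m,e^{-|z|^2/4}dz)$. The $m$ coordinates are eigenfunctions, so they span the eigenspace.

Consequently $Y$ is a wedge, and $\sigma_0$ is an affine function of a linear coordinate $\ell$. Both $\sigma_0$ and $\ell$ have $\gamma$-mean zero. After choosing the sign of $\ell$, we have $\sigma_0=a\ell/2$ with $a>0$. Since $\ell\circ\delta_\lambda=\lambda\ell$, this gives $\xi_t=a\ell/2t$. Finally, $\int\ell^2p_t=2t$, so (2.5) gives $a\le1$. ∎

*Proof of Theorem 4.1.* We claim that there is $M>1$, independent of $x$, $k$ and $R$, with the following property. If
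$$s\le R/M\qquad\text{and}\qquad\int_{s^2/M}^{Ms^2}J_x(t)\,\frac{dt}t\le\frac1M,\tag{4.4}$$
then
$$\int_{\{s\le d(x,\cdot)<2s\}}|v_R|^q\,d\mu\le A\log2.\tag{4.5}$$

Suppose not. Take counterexamples $x_j,k^j,R_j,s_j$ with $M=j$, and pass to $X_{s_j}$. The rescaled dipoles $s_j^{Q+1}k^j_{s_j^2t}$ satisfy (2.5) for $t\le s_j^{-2}$, with $K\le s_j^2$. The left side of (4.5) is unchanged by this rescaling.

By Proposition 3.2, a subsequence of the spaces converges to a cone $Y$. By (2.3) and (2.5), the rescaled dipoles are locally equicontinuous in space and time. A further subsequence converges locally uniformly to a family $k$. Convergence of the heat kernels and Fatou's lemma show that $k$ is a dipole at the vertex of $Y$.

Since $R_j/s_j\to\infty$, the Gaussian bound in (2.5) shows that the rescaled functions $v_{R_j}$ converge to $v=\int_0^\infty k_t\,dt$, locally uniformly away from the vertex. Spheres about the vertex have measure zero. Hence
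$$\int_{\{1<r<2\}}|v|^q\,d\nu\ge A\log2.$$
In particular $k\ne0$. By Lemma 4.1, $Y$ is a wedge, so its density satisfies $\theta\ge\theta_*$. By (4.2), the integral equals $a^qA(\theta)\log2\le A(\theta_*)\log2$. This contradiction proves the claim.

By Theorem 3.1, condition (4.4) fails for at most $CM(1+\log M)$ of the scales $s=2^{-i}R$, $i\ge1$. By (4.1), each of these scales contributes at most $C$, and so does $X\setminus B(x,R)$. Summing (4.5) over the remaining scales $s>r/2$ proves the theorem. ∎

We next construct almost extremal solutions.

**Proposition 4.1.** *Let admissible spaces $(X_j,d_j,\mu_j,x_j)$ converge to a wedge $Y$ of density $\theta$. Let $\beta>\beta(\theta)$ and $M>0$. For all large $j$ there is $u\in D(\Delta)$ on $X_j$ such that*
$$\|u\|_{L^2(X_j)}+\|\Delta u\|_{L^Q(X_j)}\le1,\qquad\int_{B(x_j,1)}e^{\beta|Du|^q}\,d\mu_j\ge M.$$

*Proof.* Fix $\beta'\in(\beta(\theta),\beta)$. For small $\varepsilon>0$ put $L=\log(1/\varepsilon)$ and $U=\{\varepsilon L<r<1/L\}\subset Y$. Below, $o(1)$ refers to $\varepsilon\to0$. By (2.10), uniformly on $U$,
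$$\tilde v:=\int_{\varepsilon^2}^{1+\varepsilon^2}k_t^\ell\,dt=(1+o(1))\,v^\ell.$$
By (4.2) and duality, there is a Lipschitz function $\phi$ with compact support in $U$ such that
$$\|\phi\|_Q=1,\qquad\int\tilde v\,\phi\ge(1-o(1))\,(A(\theta)L)^{1/q}.$$
Hölder's inequality gives $\|\phi\|_1=o(1)$ and $\|\phi\|_2\le C$.

Let $w=\int_0^1T_t\phi\,dt$. Then $\||Dw|\|_2\le C$. Since $\Delta\ell=0$ and $|D\ell|=1$,
$$\int p_{\varepsilon^2}|Dw|\ge\int p_{\varepsilon^2}\,D\ell\cdot Dw=\int k^\ell_{\varepsilon^2}\,w=\int\tilde v\,\phi.$$
The set $\{r\ge\frac12\}$ contributes $o(1)$ to the first integral. Jensen's inequality for the probability measure $p_{\varepsilon^2}\nu$ therefore gives
$$\varepsilon^{-\beta'A(\theta)+o(1)}\le1+C\varepsilon^{-Q}\int_{B(o,1/2)}e^{\beta'|Dw|^q}\,d\nu.$$
Since $\beta'A(\theta)>Q$, the last integral tends to infinity as $\varepsilon\to0$.

Extend $\phi$ to a compactly supported Lipschitz function on the ambient space. On $X_j$ put $w_j=\int_0^1T_t\phi\,dt$, so that $\Delta w_j=T_1\phi-\phi$. The $L^p$ norms of $\phi$ on $X_j$ converge to those on $Y$. By (2.1),
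$$\|T_1\phi\|_Q\le C\|\phi\|_1,\qquad\|w_j\|_2\le\int_0^1\min\big\{\|\phi\|_2,\,Ct^{-Q/4}\|\phi\|_1\big\}\,dt.$$
Hence $\limsup_j(\|w_j\|_2+\|\Delta w_j\|_Q)\le1+o(1)$.

For fixed $\varepsilon$, the functions $w_j$ converge to $w$ locally uniformly, with bounded gradients and Laplacians. By (S),
$$\liminf_j\int_{B(x_j,1)}e^{\beta'|Dw_j|^q}\,d\mu_j\ge\int_{B(o,1/2)}e^{\beta'|Dw|^q}\,d\nu.$$
It remains to fix $\varepsilon$ small enough and take $u=(\beta'/\beta)^{1/q}w_j$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.1.** Corollary 3.1 gives $0<\theta_*<\infty$.

(i) Choose $A>A(\theta_*)$ with $\beta A<Q$. First let $X$ be admissible, and let $B$ be an intrinsic ball of radius $R\le1$. We bound the mean of $e^{\beta|Du|^q}$ over $B$ under the assumptions
$$\|g\|_{L^Q(2B)}\le1,\qquad\|u\|_{L^2(2B)}\le NR^{1+Q/2},\tag{5.1}$$
where $N$ is any fixed constant. Extend $g$ by zero outside $2B$.

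Let $\zeta$ be a cut-off as in Section 2.3, equal to $1$ on $\frac54B$ and supported in $\frac32B$. Then $w=\zeta u\in D(\Delta)$, and
$$\Delta w=\zeta g+H,\qquad H=2D\zeta\cdot Du+u\Delta\zeta.$$
The function $H$ vanishes on $\frac54B$. Since $Q\ge2$, the Caccioppoli inequality gives
$$\||Du|\|_{L^2(\frac32B)}\le C\big(R^{-1}\|u\|_{L^2(2B)}+R\|g\|_{L^2(2B)}\big)\le CR^{Q/2}.$$
Therefore $\|H\|_1\le CR^{Q-1}$. Also $\|w\|_1\le CR^{Q+1}$.

Apply Lemma 2.1 to $e=Du/|Du|$, with $e=0$ where $Du=0$ and outside $B$. Since $w=T_{R^2}w-\int_0^{R^2}T_t\Delta w\,dt$, for almost every $x\in B$ we have
$$|Du(x)|=\int k_{R^2}\,w-\int v_R\,(\zeta g+H)\le C+\int|v_R|\,|g|.$$
Here we used (2.5) and (4.1).

Let $\mathcal Mg$ be the maximal function over balls of radius at most $1$. Split the last integral at the radius $r=R/(1+R\,\mathcal Mg(x))$. By (4.1), the ball $B(x,r)$ contributes at most $Cr\,\mathcal Mg(x)\le C$. On its complement use Hölder's inequality and Theorem 4.1. This gives
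$$|Du(x)|\le C+\big(A\log(1+R\,\mathcal Mg(x))+C\big)^{1/q}.$$
Since $\beta A<Q$, it follows that $e^{\beta|Du|^q}\le C(1+R\,\mathcal Mg)^Q$ on $B$. The maximal theorem now yields
$$\int_Be^{\beta|Du|^q}\,d\mu\le C\mu(B)+CR^Q\|g\|_Q^Q\le C\mu(B).$$

Finally, let $B$ be a ball of the original metric, with radius $R\le R_1$, and normalize $C(u,g)=1$. Cover $B$ by a bounded number of intrinsic balls $B'$ of radius $cR$ with $2B'\subset2B$. After the fixed rescaling of Section 2.1, condition (5.1) holds on each $B'$ with a fixed $N$. Summing the estimates proves (1.5).

(ii) Since $\beta>\beta(\theta_*)$, some sequence $(X_{s_j},x_j)$ with $s_j\to0$ converges to a wedge whose density $\theta$ satisfies $\beta(\theta)<\beta$. Apply Proposition 4.1 with $M\to\infty$ along a subsequence, and undo the rescaling. The intrinsic ball of radius $s_j$ about $x_j$ lies in a ball $B_j$ of the original metric with radius $R_j=\lambda s_j$, where $\lambda\ge1$ is fixed. Since $\mu(B_j)\le Cs_j^Q$, these balls and solutions have the stated properties. ∎

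**Remark 5.1.** Suppose that $R_0=\infty$. If $c_\kappa\not\equiv0$, the factor $1+\sqrt{c_\kappa(R^2)}R$ tends to infinity, so (1.4) gives no uniform exponent on large balls. If $c_\kappa\equiv0$, every $X_s$ with $s>0$ is admissible with $K=0$. The proofs above then apply unchanged to all radii, provided that arbitrary sequences $s_j>0$ are allowed in the definition of $\theta_*$. The resulting $\beta(\theta_*)$ is the best constant over all balls.

**Proof of Theorem 1.2.** Put $\theta_j=1-2^{-j}$. Given radii $\infty=r_1>r_2>\cdots$ tending to $0$, define $\varphi$ by $\varphi(0)=0$ and $\varphi'=\theta_j$ on $(r_{j+1},r_j)$. Let $S$ be the plane with the metric $dr^2+\varphi(r)^2d\vartheta^2$, and let $X=\mathbb R^{Q-2}\times S$ with its volume measure.

The function $\varphi$ is concave and $\varphi'(0+)=1$. Smoothing $\varphi$ exhibits $X$ as a limit of smooth manifolds of nonnegative curvature, so $X$ is $\mathrm{RCD}(0,Q)$. In Cartesian coordinates, its metric tensor lies between $\frac14$ and $1$ times the Euclidean one. Hence (1.1)–(1.3) hold with $R_0=\infty$ and $c_\kappa=0$, and with constants independent of the radii. The metric tensor is also uniformly continuous, since $\varphi(r)/r\to1$ as $r\to0$. So every blow-up is $\mathbb R^Q$ with Lebesgue measure, and $\theta_*=1$.

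Choose $\beta_j\in(\beta(\theta_j),\beta(1))$. By the assumption on $F$, there is $C_j$ such that $F(s)\ge e^{\beta_js^q}-C_j$ for all $s\ge0$.

We select the radii inductively. Given $r_1,\dots,r_j$, we claim that there is $r_{j+1}<\frac12\min\{r_j,1\}$ with the following property. However the later radii are chosen, some ball $B$ of radius at most $1$ and some solution $u$ satisfy
$$\frac1{\mu(B)}\int_B\exp\Big\{\beta_j\Big(\frac{|Du|}{C(u,g)}\Big)^q\Big\}\,d\mu\ge j+C_j.\tag{5.2}$$
Otherwise there is a sequence of these spaces, with $r_1,\dots,r_j$ fixed and $r_{j+1}\to0$, on which (5.2) never holds. Rescale them at the origin with $s=\sqrt{r_{j+1}}$. Since $\varphi(sr)/s\to\theta_jr$, they converge to the product of $\mathbb R^{Q-2}$ with the flat cone of angle $2\pi\theta_j$. As $Q\ge3$, this is a wedge of density $\theta_j$. This contradicts Proposition 4.1 and proves the claim.

On the space so constructed, (5.2) holds for every $j$, with a ball and a solution depending on $j$. The corresponding means of $F(|Du|/C(u,g))$ are at least $j$. ∎

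**Proof of Theorem 1.3.** By Section 2.1 we may assume that $X$ is admissible. Theorem 3.1 gives $n=Q$ almost everywhere, so $Q$ is an integer. The assertion on tangent spaces is Corollary 3.1. ∎

## References

1. D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, *Ann. of Math.* 128 (1988).
2. L. Ambrosio, N. Gigli, G. Savaré, Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds, *Ann. Probab.* 43 (2015).
3. L. Ambrosio, S. Honda, New stability results for sequences of metric measure spaces with uniform Ricci bounds from below, in *Measure Theory in Non-Smooth Spaces*, De Gruyter, 2017; arXiv:1605.07908.
4. L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, *Anal. PDE* 7 (2014).
5. C. Brena, L. Gennaioli, Improvement of the dimension bound for unweighted RCD spaces, arXiv:2608.30684.
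6. C. Brena, N. Gigli, S. Honda, X. Zhu, Weakly non-collapsed RCD spaces are strongly non-collapsed, *J. Reine Angew. Math.* 794 (2023).
7. S.-Y. A. Chang, P. C. Yang, Conformal deformation of metrics on $S^2$, *J. Differential Geom.* 27 (1988).
8. J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, *Geom. Funct. Anal.* 9 (1999).
9. J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I, *J. Differential Geom.* 46 (1997).
10. J. Cheeger, A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, *Invent. Math.* 191 (2013).
11. T. Coulhon, R. Jiang, P. Koskela, A. Sikora, Gradient estimates for heat kernels and harmonic functions, *J. Funct. Anal.* 278 (2020).
12. G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting, *Geom. Funct. Anal.* 26 (2016).
13. G. De Philippis, A. Marchese, F. Rindler, On a conjecture of Cheeger, in *Measure Theory in Non-Smooth Spaces*, De Gruyter, 2017.
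14. M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, *Invent. Math.* 201 (2015).
15. L. Fontana, C. Morpurgo, Adams inequalities on measure spaces, *Adv. Math.* 226 (2011).
16. N. Gigli, Nonsmooth differential geometry, *Mem. Amer. Math. Soc.* 251 (2018).
17. N. Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.
18. N. Gigli, C. Ketterer, K. Kuwada, S. Ohta, Rigidity for the spectral gap on $\mathrm{RCD}(K,\infty)$-spaces, *Amer. J. Math.* 142 (2020).
19. N. Gigli, A. Mondino, G. Savaré, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows, *Proc. London Math. Soc.* 111 (2015).
20. L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972).
21. S. Honda, New differential operator and noncollapsed RCD spaces, *Geom. Topol.* 24 (2020).
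22. S. Honda, R. Zhang, Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius, arXiv:2608.16021.
23. R. Jiang, Gradient estimate for solutions to Poisson equations in metric measure spaces, *J. Funct. Anal.* 261 (2011); arXiv:1101.1016.
24. R. Jiang, Cheeger-harmonic functions in metric measure spaces revisited, *J. Funct. Anal.* 266 (2014).
25. R. Jiang, H. Zhang, Hamilton's gradient estimates and a monotonicity formula for heat flows on metric measure spaces, *Nonlinear Anal.* 131 (2016).
26. C. Morpurgo, L. Qin, Sharp Adams inequalities with exact growth conditions on metric measure spaces and applications, arXiv:2211.02991.
27. L. Ni, The entropy formula for linear heat equation, *J. Geom. Anal.* 14 (2004).
28. T. Rajala, Local Poincaré inequalities from stable curvature conditions on metric spaces, *Calc. Var. Partial Differential Equations* 44 (2012).
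29. K.-T. Sturm, Analysis on local Dirichlet spaces II, *Osaka J. Math.* 32 (1995); III, *J. Math. Pures Appl.* 75 (1996).
30. K.-T. Sturm, On the geometry of metric measure spaces. I, *Acta Math.* 196 (2006).
31. F. Wang, X. Zhu, Structure of spaces with Bakry–Émery Ricci curvature bounded below, arXiv:1304.4490.
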